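\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem*{ex*}{Example}
\newtheorem*{re*}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{The Bergman Kernel on Huo's Hartogs Domains without Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huo's formulas, which produce the Bergman kernel on two
families of Hartogs domains by differentiating the kernel on a base domain. We
evaluate one integral in two ways and find that the kernel of the base is an
integral of the unknown kernel along a path of dilations. The fundamental theorem
of calculus then gives the unknown kernel on the central slice, and an automorphism
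gives it everywhere. No orthogonal system, series expansion, or special function is
needed. The base may be unbounded, and the added variable may be a vector.

\medskip\noindent
{\bf AMS Classification Number:} 32A25, 32A07, 32A36.
\end{abstract}
\maketitle

\section{Introduction}

Most explicit Bergman kernels on non-homogeneous domains were first found by summing
an orthonormal series. Bergman \cite{Be} treated $\{|z|^2+|w|^{2p}<1\}\subseteq\C^2$
in this way, and D'Angelo \cite{DA1,DA2} treated its higher dimensional versions.
Following Forelli and Rudin \cite{FR}, Ligocka \cite{Li} wrote the kernel of a
Hartogs domain as a series of weighted kernels; see \cite{Bo,Ya} for later work with
such series. Boas, Fu, and Straube \cite{BFS} showed how to get new kernels from old
ones with little computation.

Huo \cite{Huo} found another way to pass from one kernel to another. He starts with a
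``base'' domain $\Omega$ and shrinks it at a rate governed by a new variable $w$. This
gives two kinds of ``target'' domains, $U^\alpha$ and $V^\gamma$. His main theorems
express their kernels as first order differential operators applied to the kernel of
a slice. The formulas are the starting point for the $L^p$ estimates in \cite{Huo2}.
To prove them, Huo constructs a complete orthogonal system on the base, lifts it to
the target, and expands the proposed kernel in it. He then checks the reproducing
property term by term with beta and gamma integrals. One can reorganize this argument
as a Forelli--Rudin series, but one must still decompose the Bergman space, find the
kernel of each summand, and sum.

The proof given here does not decompose the space, and it does not require knowing
the answer in advance. The idea is already visible when $\Omega$ is the unit disk.

\begin{ex*}
Let $M=\{(z,w)\in\C^2:|w|<1,\ |z|^2<(1-|w|^2)^\alpha\}$ with $\alpha>0$, and fix
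$\zeta\in\Omega$. By rotational symmetry, $K_M(z,w;\zeta,0)$ is a function $F(z)$ of
$z$ alone. Integrate $K_\Omega(z,v)F(v)$ over $(v,w)\in M$. Since $F$ is a reproducing
kernel, the result is $K_\Omega(z,\zeta)$. On the other hand, the slice on which
$1-|w|^2=r$ contributes $r^\alpha F(r^\alpha z)$. Hence
\[
\frac1{\pi(1-z\bar\zeta)^2}=\pi\int_0^1r^\alpha F(r^\alpha z)\,dr,
\quad\text{and so}\quad
\frac{p^{1+\alpha}}{\pi(1-p^\alpha z\bar\zeta)^2}=\pi\int_0^pr^\alpha F(r^\alpha z)\,dr
\]
for $0<p\le1$. Differentiating at $p=1$ gives
$F(z)=\pi^{-2}\big(1+\alpha+(\alpha-1)z\bar\zeta\big)(1-z\bar\zeta)^{-3}$.
\end{ex*}

For a general base and either kind of target $M$, we proceed in the same order:
\begin{enumerate}
\item observe that $K_M(\,\cdot\,;y,0)$ does not depend on $w$;
\item evaluate one integral in two ways;
\item differentiate with respect to a limit of integration;
\item move an arbitrary slice to $w=0$ by an automorphism.
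\end{enumerate}

The theorems are Huo's, and two of our devices are also borrowed. Testing the kernel
of a Hartogs domain against functions that do not depend on the extra variable is
how the deflation identity is proved in \cite[\S2.1]{BFS}. Reducing to a central slice
by an automorphism is the method of Roos and Yin \cite{RY}, who then sum an
orthonormal series on that slice. Our contribution is the integral identity
\eqref{key}, together with its inversion, which takes the place of the series.

Section 2 contains the notation and our only lemma. In Section 3 we prove Theorems 1
and 2 of \cite{Huo} together, and in Section 4 we give examples. Section 5 shows that
the same four steps yield the formulas for a vector $w$, which are Theorems 5 and 6
of \cite{Huo}. We do not revisit Huo's applications to boundary behavior.

\section{Preliminaries}

Let $D\subseteq\C^N$ be a domain, bounded or not, and let $A^2(D)$ be its space of
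square-integrable holomorphic functions. We use only the basic properties of the
Bergman kernel $K_D$ (see \cite[\S1.4]{Kr}). For $q\in D$, the function
$K_D(\cdot,q)$ belongs to $A^2(D)$; we have $K_D(q,p)=\overline{K_D(p,q)}$; and
$g(p)=\int_DK_D(p,q)g(q)\,dV(q)$ for $g\in A^2(D)$. If $\Phi:D\to D'$ is
biholomorphic, with complex Jacobian determinant $J\Phi$, then
\begin{equation}\label{rule}
K_D(p,q)=J\Phi(p)\,\overline{J\Phi(q)}\,K_{D'}(\Phi(p),\Phi(q)).
\end{equation}

We write points of $\C^n\times\C^m$ as $x=(z,z')$ and $y=(\zeta,\zeta')$.

\begin{de}[\cite{Huo}]
A domain $\Omega\subseteq\C^{n+m}$ is \emph{$n$-star-shaped Hartogs} if, with each
point $(z,z')$, it contains the compact set
$\{(\lambda_1z_1,\dots,\lambda_nz_n,z'):|\lambda_j|\le1\}$.
\end{de}

Fix such an $\Omega$ and positive numbers $\beta_1,\dots,\beta_n$, and put
$b=\sum\beta_j$. For $s\in\C$ and $t\in\mathbb R$, set
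\[
T_sx=(e^{-\beta_1s}z_1,\dots,e^{-\beta_ns}z_n,z'),\qquad
\Omega_t=T_{t/2}\Omega,\qquad
\Lambda=\sum_{j=1}^n\beta_j\Big(I+z_j\frac{\partial}{\partial z_j}\Big).
\]
The maps $T_s$ form a group, and $JT_s=e^{-bs}$. The definition gives two facts:
\begin{enumerate}
\item[(a)] $T_s\Omega\subseteq\Omega$ when $\re s\ge0$;
\item[(b)] for $x\in\Omega$, the path $\{T_tx:t\ge0\}$ lies in a compact subset of $\Omega$.
\end{enumerate}
By (a), $T_s\Omega=\Omega$ for imaginary $s$. Hence $T_s\Omega_t=\Omega_{t+2\re s}$,
and $\Omega_t$ decreases as $t$ grows. The operator $\Lambda$ commutes with
composition by $T_s$, and for holomorphic $g$ the chain rule gives
\begin{equation}\label{gen}
-\frac{d}{ds}\big(e^{-bs}g(T_sx)\big)=e^{-bs}(\Lambda g)(T_sx).
\end{equation}
When $\Lambda$ is applied to a kernel, it acts on the first argument.

\begin{lem}\label{slice}
If $x\in\Omega$, $t\ge0$, and $g\in A^2(\Omega_t)$, then
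\[
\int_{\Omega_t}K_\Omega(x,v)g(v)\,dV(v)=e^{-bt}g(T_tx).
\]
\end{lem}

\begin{proof}
For $u\in\Omega$ and imaginary $s$, \eqref{rule} gives
$K_\Omega(x,T_{\bar s}u)=K_\Omega(T_sx,u)$. Both sides are holomorphic in $s$ on a
neighborhood of the half plane $\re s\ge0$, so they also agree at $s=t/2$. The
substitution $v=T_{t/2}u$ therefore turns the integral into
\[
e^{-bt}\int_\Omega K_\Omega(T_{t/2}x,u)\,g(T_{t/2}u)\,dV(u).
\]
Now apply the reproducing property to $g\circ T_{t/2}\in A^2(\Omega)$.
\end{proof}

\section{Main Results}

Let $\Omega\subseteq\C^{n+m}$ be any $n$-star-shaped Hartogs domain, and let
$\alpha,\gamma\in(0,\infty)^n$. The target domains, in $\C^{n+m}\times\C$, are
\begin{align*}
U^\alpha&=\Big\{(z,z',w):|w|<1,\
\Big(\frac{z_1}{(1-|w|^2)^{\alpha_1/2}},\dots,\frac{z_n}{(1-|w|^2)^{\alpha_n/2}},z'\Big)\in\Omega\Big\},\\
V^\gamma&=\big\{(z,z',w):
\big(e^{\gamma_1|w|^2/2}z_1,\dots,e^{\gamma_n|w|^2/2}z_n,z'\big)\in\Omega\big\}.
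\end{align*}
Let $U^\alpha_\eta$ and $V^\gamma_\eta$ be their slices at $w=\eta$. We take
$\beta=\alpha$ when discussing $U^\alpha$ and $\beta=\gamma$ when discussing
$V^\gamma$; this fixes $b$ and $\Lambda$. Using principal branches, put
\begin{align*}
h(z,w,\eta)&=\Big(z_j\Big(\frac{1-|\eta|^2}{1-w\bar\eta}\Big)^{\alpha_j}\Big)_{j=1}^n,&
l(z,w,\eta)&=\big(z_je^{\gamma_j(w\bar\eta-|\eta|^2)}\big)_{j=1}^n.
\end{align*}

\begin{thm}[Huo]
For $(z,z',w)$ and $(\zeta,\zeta',\eta)$ in $U^\alpha$,
\[
K_{U^\alpha}(z,z',w;\zeta,\zeta',\eta)=
\frac{(1-|\eta|^2)^{b}}{\pi(1-w\bar\eta)^{b+2}}\,
(I+\Lambda)K_{U^\alpha_\eta}\big(h(z,w,\eta),z';\zeta,\zeta'\big).
\]
\end{thm}

\begin{thm}[Huo]
For $(z,z',w)$ and $(\zeta,\zeta',\eta)$ in $V^\gamma$,
\[
K_{V^\gamma}(z,z',w;\zeta,\zeta',\eta)=
\frac{e^{b(w\bar\eta-|\eta|^2)}}{\pi}\,
\Lambda K_{V^\gamma_\eta}\big(l(z,w,\eta),z';\zeta,\zeta'\big).
\]
\end{thm}

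Since $h$ and $l$ are dilations in $z$, it does not matter whether $\Lambda$ is
applied before or after they are substituted. To treat both theorems at once, we set
\[
\begin{array}{lllll}
M=U^\alpha:&&B=\B^1,&\ep=1,&\varphi(w,\eta)=-\log(1-w\bar\eta);\\[2pt]
M=V^\gamma:&&B=\C,&\ep=0,&\varphi(w,\eta)=w\bar\eta.
\end{array}
\]
Here $\B^k$ is the unit ball of $\C^k$. With $\varphi(w)=\varphi(w,w)\ge0$, we have in
both cases
\[
M=\{(x,w):w\in B,\ x\in\Omega_{\varphi(w)}\}\subseteq\Omega\times B.
\]

\begin{proof}[Proof of Theorems 1 and 2]
\textbf{Step 1.} Fix $y\in\Omega$. For each $x\in\Omega$, the set
$\{w:(x,w)\in M\}$ is a disk about $0$ or the whole plane, because the $\Omega_t$
decrease. The rotations of $w$ preserve $M$ and fix $(y,0)$. By \eqref{rule}, the
holomorphic function $w\mapsto K_M(x,w;y,0)$ is constant on circles about $0$, and so
it is constant. Thus
\[
K_M(x,w;y,0)=F(x),
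\]
where $F$ is holomorphic on $\Omega$ and, as a function of $(x,w)$, lies in $A^2(M)$.

\smallskip\noindent
\textbf{Step 2.} Fix $x\in\Omega$. By Lemma \ref{slice} and (b), there is a constant
$C$ such that
\[
\int_{\Omega_t}|K_\Omega(v,x)|^2\,dV(v)=e^{-bt}K_\Omega(T_tx,x)\le Ce^{-bt}
\qquad(t\ge0).
\]
Since $e^{-b\varphi(w)}$ is integrable on $B$, the function
$(v,w)\mapsto K_\Omega(v,x)$ lies in $A^2(M)$. We may therefore evaluate
\[
\int_MK_\Omega(x,v)F(v)\,dV(v,w)
\]
in two ways. By the reproducing property of $K_M$ at $(y,0)$, its conjugate equals
$K_\Omega(y,x)$. By Fubini's theorem, $F\in A^2(\Omega_{\varphi(w)})$ for almost every
$w$, so we can also integrate first in $v$ by Lemma \ref{slice}. Comparing the results,
\begin{equation}\label{key}
K_\Omega(x,y)=\int_Be^{-b\varphi(w)}F(T_{\varphi(w)}x)\,dV(w).
\end{equation}

\smallskip\noindent
\textbf{Step 3.} In terms of $t=\varphi(w)$, the area element is
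$\pi\,d|w|^2=\pi e^{-\ep t}dt$. Apply \eqref{key} at the point $T_sx$, where $s\ge0$,
and shift $t$ by $s$:
\[
e^{-(b+\ep)s}K_\Omega(T_sx,y)=\pi\int_s^\infty e^{-(b+\ep)t}F(T_tx)\,dt.
\]
Differentiating at $s=0$ and using \eqref{gen}, we get
$(\ep I+\Lambda)K_\Omega(x,y)=\pi F(x)$. That is,
\begin{equation}\label{center}
K_M(x,w;y,0)=\pi^{-1}(\ep I+\Lambda)K_\Omega(x,y).
\end{equation}

\smallskip\noindent
\textbf{Step 4.} Fix $\eta\in B$, and put
\[
\tau=\varphi(\eta),\qquad \sigma(w)=\frac\tau2-\varphi(w,\eta),\qquad
\psi(w)=\frac{w-\eta}{1-\ep w\bar\eta}.
\]
The map $\psi$ is a M\"obius automorphism of the disk or a translation of the plane.
It satisfies
\begin{equation}\label{mob}
\varphi(\psi(w))=\varphi(w)+2\re\sigma(w),\qquad \psi'(w)=e^{-2\ep\sigma(w)}.
\end{equation}
For the disk, these are the familiar identities
\[
1-|\psi(w)|^2=\frac{(1-|w|^2)(1-|\eta|^2)}{|1-w\bar\eta|^2},\qquad
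\psi'(w)=\frac{1-|\eta|^2}{(1-w\bar\eta)^2};
\]
for the plane, the first is the expansion of $|w-\eta|^2$. By \eqref{mob},
$T_{\sigma(w)}$ maps the slice of $M$ at $w$ onto the slice at $\psi(w)$. Hence
$\Phi(x,w)=(T_{\sigma(w)}x,\psi(w))$ is an automorphism of $M$, and
$J\Phi=e^{-(b+2\ep)\sigma(w)}$. Since $\sigma(\eta)=-\tau/2$, we have
$\Phi(y,\eta)=(T_{-\tau/2}y,0)$. Now \eqref{rule} and \eqref{center} give
\begin{equation}\label{base}
K_M(x,w;y,\eta)=\pi^{-1}e^{(b+2\ep)\varphi(w,\eta)}
\big((\ep I+\Lambda)K_\Omega\big)(T_{\sigma(w)}x,T_{-\tau/2}y).
\end{equation}
Finally, $T_{\tau/2}$ maps $\Omega$ onto the slice $\Omega_\tau$ of $M$ at $\eta$. So
$T_{\tau-\varphi(w,\eta)}x\in\Omega_\tau$, and by \eqref{rule}
\[
K_M(x,w;y,\eta)=\pi^{-1}e^{(b+2\ep)\varphi(w,\eta)-b\tau}
\big((\ep I+\Lambda)K_{\Omega_\tau}\big)(T_{\tau-\varphi(w,\eta)}x,y).
\]
The point $T_{\tau-\varphi(w,\eta)}x$ is $(h(z,w,\eta),z')$ when $\ep=1$ and
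$(l(z,w,\eta),z')$ when $\ep=0$. The last formula is therefore Theorem 1 in the first
case and Theorem 2 in the second.
\end{proof}

\begin{re*}
The hypothesis on $\Omega$ entered only through (a) and (b). Thus $\Omega$ need not be
invariant under separate rotations of the $z_j$. For instance, when $m=0$ and the
weights are equal, both theorems hold for every complete circular domain.
\end{re*}

\section{Examples}

Formula \eqref{base} is the convenient one for computation. We first recover two
kernels from \cite{Huo}, and then use a base that is not $n$-star-shaped Hartogs.

\begin{ex}
Let $\Omega=\B^2$ and $n=m=\beta_1=1$. Then $K_\Omega=2\pi^{-2}(1-u-u')^{-3}$ with
$u=z\bar\zeta$ and $u'=z'\bar\zeta'$, and $\Lambda$ acts as $I+u\,\partial/\partial u$.
The substitution in \eqref{base} multiplies $u$ by $e^{\varphi(w,\eta)}$. Hence
\[
K_{U^1}=\frac{2}{\pi^3}\,
\frac{2(1-w\bar\eta)(1-u')+u}{\big((1-w\bar\eta)(1-u')-u\big)^4},\qquad
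K_{V^1}=\frac{2}{\pi^3}\,
\frac{e^{w\bar\eta}\,(1-u'+2e^{w\bar\eta}u)}{(1-u'-e^{w\bar\eta}u)^4}.
\]
\end{ex}

\begin{ex}
Let $\Omega$ be the set of complex $p\times q$ matrices $Z$ with $ZZ^*<I$. This is a
complete circular domain, with kernel
$\operatorname{vol}(\Omega)^{-1}\det(I-ZW^*)^{-p-q}$ \cite{Hua}. By the Remark and
\eqref{base}, the kernel of $\{(Z,w):e^{|w|^2}ZZ^*<I\}$ at $(Z,w;W,\eta)$ is
\[
\frac{e^{pq\,w\bar\eta}}{\pi\operatorname{vol}(\Omega)}\,
\frac{pq+(p+q)\operatorname{tr}\big(A(I-A)^{-1}\big)}{\det(I-A)^{p+q}},
\qquad A=e^{w\bar\eta}ZW^*.
\]
\end{ex}

\section{Higher Dimensional Analogues}

Now let $w,\eta\in\C^k$. In the definitions of $U^\alpha$, $V^\gamma$, $h$, $l$, and
$\varphi$, replace $|\cdot|$ by the Euclidean norm and $w\bar\eta$ by
$\langle w,\eta\rangle$. The set $B$ becomes $\B^k$ or $\C^k$.

\begin{thm}[Huo]
With $x=(z,z')$, we have on $U^\alpha\times U^\alpha$ and $V^\gamma\times V^\gamma$,
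respectively,
\begin{align*}
K_{U^\alpha}(x,w;y,\eta)&=
\frac{(1-\|\eta\|^2)^b}{\pi^k(1-\langle w,\eta\rangle)^{b+k+1}}
\prod_{j=1}^k(jI+\Lambda)\,K_{U^\alpha_\eta}\big(h(z,w,\eta),z';y\big),\\
K_{V^\gamma}(x,w;y,\eta)&=
\frac{e^{b(\langle w,\eta\rangle-\|\eta\|^2)}}{\pi^k}\,
\Lambda^kK_{V^\gamma_\eta}\big(l(z,w,\eta),z';y\big).
\end{align*}
\end{thm}

\begin{proof}
Step 1 applies on each complex line through $w=0$, and Step 2 is unchanged. So
\eqref{key} holds.

In Step 3, the volume element for radial functions is $\pi^ku^{k-1}du/(k-1)!$, where
$u=\|w\|^2$. For $V^\gamma$, applying \eqref{key} at $T_sx$ gives
\[
e^{-bs}K_\Omega(T_sx,y)=\frac{\pi^k}{(k-1)!}\int_s^\infty(t-s)^{k-1}e^{-bt}F(T_tx)\,dt
\qquad(s\ge0).
\]
For $U^\alpha$, write $S_r=T_{-\log r}$. Applying \eqref{key} at $S_px$ and
substituting $r=p(1-u)$ gives
\[
p^{b+k}K_\Omega(S_px,y)=\frac{\pi^k}{(k-1)!}\int_0^p(p-r)^{k-1}r^bF(S_rx)\,dr
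\qquad(0<p\le1).
\]
By (b), $F$ is bounded on the path of integration, and each right side is a $k$-fold
repeated integral of a continuous function. Apply $(-d/ds)^k$ at $s=0$ in the first
case and $(d/dp)^k$ at $p=1$ in the second. Both right sides become $\pi^kF(x)$. On
the left we use \eqref{gen} and its consequence
\[
\frac{d}{dp}\big(p^{b+j}g(S_px)\big)=p^{b+j-1}\big((jI+\Lambda)g\big)(S_px).
\]
Thus \eqref{center} holds with $\pi^{-1}(\ep I+\Lambda)$ replaced by
$\pi^{-k}\prod_{j=1}^k(\ep jI+\Lambda)$.

In Step 4, take $\psi(w)=w-\eta$ when $B=\C^k$. When $B=\B^k$, there is an
automorphism $\psi$ with $\psi(\eta)=0$ such that
\[
\frac{1-\|\psi(w)\|^2}{1-\|w\|^2}=\frac{1-\|\eta\|^2}{|1-\langle w,\eta\rangle|^2},
\qquad
|J\psi(w)|^2=\Big(\frac{1-\|\eta\|^2}{|1-\langle w,\eta\rangle|^2}\Big)^{k+1};
\]
see \cite[Theorems 2.2.2 and 2.2.6]{Ru}. In either case the first identity in
\eqref{mob} holds, and the holomorphic function $e^{(k+1)\ep\sigma}J\psi$ has modulus
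one. It is therefore a constant, which cancels in \eqref{rule}. The rest of Step 4 is
the same, with $b+(k+1)\ep$ in place of $b+2\ep$, and it gives the two formulas.
\end{proof}

\end{document}
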